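\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title[An explicit counterexample on RCD spaces]{An explicit counterexample to
strong unique continuation on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng and Zhao showed that a nonzero harmonic function on an $\RCD(K,N)$ space,
$N\geq 4$, can vanish to infinite order at a point. We give a short proof, valid
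for all $N>3$ and $K\in\R$, in which the metric, the measure and the harmonic
function are given by elementary formulas.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic equation has the strong unique continuation property if no nonzero
solution on a connected domain vanishes to infinite order at a point. The theory
began with Carleman \cite{Ca} in the plane and Aronszajn \cite{Ar} in higher
dimensions. Lipschitz leading coefficients suffice, by Aronszajn, Krzywicki and
Szarski \cite{AKS} and Garofalo and Lin \cite{GL}. H\"older coefficients do not
suffice in dimension three, by examples of Pli\'s \cite{Pl} and Miller \cite{M}.

On a metric measure space $(X,d,m)$, a function $u$ is said to vanish to infinite
order at $x_0$ if
\begin{align}\label{vio}
 \int_{B_R(x_0)}u^2\,dm=O(R^j)\quad\text{as }R\to0,\text{ for every }j>0.
\end{align}
Deng and Zhao \cite{DZ1} discovered that a synthetic lower Ricci curvature bound
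does not prevent a nonzero harmonic function from doing so. This note gives a
simpler proof of their theorem. They state it for $N\geq4$; the range $3<N<4$
comes at no extra cost.

\begin{Thm}\label{main}
Let $N>3$ and $K\in\R$. There are an $\RCD(K,N)$ space, a connected open subset
$\Omega$ of it, and a harmonic function $u\not\equiv0$ on $\Omega$ that vanishes
to infinite order at a point of $\Omega$. When $K\leq0$, one can take $\Omega$ to
be the whole space.
\end{Thm}

The proof in \cite{DZ1} starts from a weighted version of the metric horn of
Cheeger and Colding \cite{CC}. The metric and the measure are glued to a
spherical cap or to a cone, according to the sign of $K$. Harmonic functions are
produced locally by Perron's method, and globally by a three circle theorem and a
compactness argument. Their decay comes from iterating the Cheng--Yau estimate.
The sequel \cite{DZ2} treats eigenfunctions on the same glued spaces, by
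separation of variables and an asymptotic analysis of the resulting ODE.

The idea of using a weighted horn over $S^2$ is due to Deng and Zhao, and our
space has the same kind of tip. The simplification comes from choosing the
function first. On $\R^3$ we take
\[
 u(x)=x_1|x|\exp(-|x|^{-\ep}),
\]
and read off a metric and a measure for which it is harmonic. The resulting space
is already asymptotic to a cone at infinity, so nothing has to be glued, and no
existence theorem or decay estimate is needed. What remains is one curvature
computation. We carry it out with $|x|$ replaced by $\sqrt{|x|^2+\delta^2}$,
which exhibits the space as a limit of smooth ones and so takes care of the tip.
For $K>0$ we use a closed ball in the same space.

\begin{Rem}
It is also shown in \cite{DZ1} that every harmonic function vanishing at the tip
does so to infinite order. Corollary \ref{all} recovers this for our space. The
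weak unique continuation theorem of \cite{DZ1} for $\RCD(K,2)$ spaces is an
independent result, which we do not revisit.
\end{Rem}

\section{Weighted manifolds and their limits}

For a weighted Riemannian manifold $(M^n,g,e^{\psi}\vol_g)$ and $N>n$, put
\[
 \Ric_N=\Ric-\Hess\psi-\frac{d\psi\otimes d\psi}{N-n}.
\]
The proof of Theorem \ref{main} rests on two standard properties of the $\RCD$
condition: it is consistent with the smooth case, and it is stable.

\begin{Pro}(\cite[Theorem 1.7]{St}, \cite{LV})\label{smooth}
Let $(M,g,e^\psi\vol_g)$ be smooth and connected, and either complete without
boundary or compact with convex boundary. If $\Ric_N\geq Kg$, then it is an
$\RCD(K,N)$ space.
\end{Pro}

For the case with boundary, which we need only when $K>0$, see
\cite[Theorem 1.1]{Wa} together with \cite{EKS,CaMi}; cf.\ also \cite{Ha}.

\begin{Pro}(\cite[Theorem 29.25]{V}, \cite[Theorem 7.2]{GMS})\label{stable}
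A pointed measured Gromov--Hausdorff limit of $\RCD(K,N)$ spaces is an
$\RCD(K,N)$ space.
\end{Pro}

Recall also that the $\RCD(K,N)$ condition weakens as $K$ decreases or $N$
increases, and that multiplying the distance by $\lambda$ replaces $K$ by
$K/\lambda^2$.

\begin{Def}
A function $u\in W^{1,2}_{loc}(\Omega)$ is harmonic if
$\int\langle\na u,\na\varphi\rangle\,dm=0$ for every Lipschitz function $\varphi$
with compact support in $\Omega$.
\end{Def}

Gradients are local objects. Thus, on an open set where the space is a smooth
weighted manifold, $\langle\na u,\na\varphi\rangle$ is the Riemannian inner
product almost everywhere.

Finally, let $g=dt^2+r(t)^2g_{S^2}$ and $\psi=\psi(t)$. By the usual warped
product formulas, the radial and spherical directions are eigenspaces of
$\Ric_N$, with respective eigenvalues
\begin{align}\label{eig}
 \lambda_1=-\frac{2\ddot r}{r}-\ddot\psi-\frac{\dot\psi^2}{N-3},\qquad
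 \lambda_2=\frac{1-\dot r^2}{r^2}-\frac{\ddot r}{r}-\frac{\dot r\dot\psi}{r}.
\end{align}

\section{An explicit counterexample}

Fix $3<N\leq4$, and set $b=\frac{N-3}{2}\in(0,\frac12]$ and $\ep=\frac b{20}$.
For $r>0$ define
\begin{align}\label{data}
 p=2+\ep r^{-\ep},\qquad q=p+1+b,\qquad H=\frac{pq}{2},\qquad
 w=r^b\sqrt{\frac qp}.
\end{align}
Note that $H\geq3$, that $H$ is decreasing, and that $r^2H=(rp)(rq)/2$ is
increasing. In polar coordinates $x=r\theta$ on $\R^3\setminus\{0\}$, let
\begin{align}\label{space}
 g=H(r)\,dr^2+r^2g_{S^2},\qquad m=w(r)\vol_g,\qquad u=f(r)\,\theta_1,
\end{align}
where $f(r)=r^2\exp(-r^{-\ep})$.

The radial length $\rho(r)=\int_0^r\sqrt H$ is finite because $\ep<1$, and $g$
dominates the Euclidean metric. Hence the metric completion $(X,d)$ of $g$ is
$\R^3$ with its usual topology, and $d(0,x)=\rho(|x|)\geq|x|$. We put
$m(\{0\})=0$ and $Y=\{|x|\leq1\}$.

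\begin{Thm}\label{explicit}
The space $(X,d,m)$ is $\RCD(0,N)$, and $(Y,d,m|_Y)$ is $\RCD(\kappa,N)$ for some
$\kappa>0$. The function $u$ is harmonic on $X$ and vanishes to infinite order
at $0$.
\end{Thm}

\begin{proof}
For $0<\delta\leq1$ let $s=\sqrt{r^2+\delta^2}$, and consider
\[
 g_\delta=|dx|^2+(H(s)-1)\,ds^2,\qquad m_\delta=w(s)\vol_{g_\delta}.
\]
Since $s$ is smooth and positive on $\R^3$ and $g_\delta\geq|dx|^2$, these make
$\R^3$ a smooth complete weighted manifold. Writing $\tau=r^2/s^2\in[0,1)$, we
have
\begin{align}\label{U}
 g_\delta=U\,dr^2+r^2g_{S^2},\qquad U=1-\tau+\tau H(s),\qquad
 \tau H(s)\leq U\leq H(s).
\end{align}

\medskip
\textit{Step 1. Curvature of the smooth spaces.}

We claim that $(\R^3,g_\delta,m_\delta)$ satisfies
\begin{align}\label{ric}
 \Ric_N\geq\frac{b}{4s^2H(s)}\,g_\delta.
\end{align}
By continuity we may assume $r>0$. In this step $p,q,H,w$ are evaluated at $s$,
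and all radial quantities are regarded as functions of $s$. Put
\[
 D=s\frac{d}{ds},\qquad \psi=\log w,\qquad \beta=D\psi,\qquad
 \ell=\frac{DU}{2U}.
\]
Both $p$ and $q$ have the form $v=c+\ep s^{-\ep}$ with $c>0$, and for such $v$,
\[
 D\log v=-\ep\Big(1-\frac cv\Big)\in[-\ep,0],\qquad
 D^2\log v=\ep^2\,\frac cv\Big(1-\frac cv\Big)\in[0,\ep].
\]
Therefore
\begin{align}\label{slow}
 |\beta-b|\leq\ep,\qquad |D\beta|\leq\ep,\qquad DH\geq-2\ep H.
\end{align}
In particular $0\leq\beta\leq\frac34$. Since $D\tau=2(1-\tau)$ and $H\geq 3$, we
get from \eqref{U} and \eqref{slow} that
\begin{align}\label{ell}
 \ell=(1-\tau)\frac{H-1}{U}+\frac{\tau DH}{2U}\geq\frac{1-\tau}{2}-\ep.
\end{align}

Let $t$ be radial arclength, so that $\frac{d}{dt}=\frac{r}{s^2\sqrt U}D$. Then
\[
 \dot r=\frac1{\sqrt U},\quad
 \ddot r=-\frac{r\ell}{s^2U},\quad
 \dot\psi=\frac{r\beta}{s^2\sqrt U},\quad
 \ddot\psi=\frac{\beta+\tau(D\beta-2\beta-\ell\beta)}{s^2U}.
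\]
Substituting in \eqref{eig}, with $N-3=2b$, gives
\begin{align*}
 s^2U\lambda_1&=(2+\tau\beta)\ell-(1-\tau)\beta
   +\tau\Big(\beta-\frac{\beta^2}{2b}-D\beta\Big),\\
 s^2U\lambda_2&=H-1+\ell-\beta.
\end{align*}
The second expression is at least $2-\ep-\frac34\geq1$. In the first,
\eqref{ell} and \eqref{slow} give
\[
 (2+\tau\beta)\ell\geq1-\tau-3\ep,\qquad
 \beta-\frac{\beta^2}{2b}=\frac b2-\frac{(\beta-b)^2}{2b}\geq\frac b2-\ep.
\]
Hence
\[
 s^2U\lambda_1\geq\frac{1-\tau}{4}+\frac{\tau b}{2}-5\ep
 \geq\frac b2-5\ep=\frac b4.
\]
As $U\leq H$, this proves \eqref{ric}.

\medskip
\textit{Step 2. Passing to the limit.}

Let $d_\delta$ be the distance of $g_\delta$. By \eqref{ric} and Proposition
\ref{smooth}, $(\R^3,d_\delta,m_\delta)$ is $\RCD(0,N)$. On $Y$ we have
$s\leq2$, so $\Ric_N\geq\kappa g_\delta$ there, with $\kappa=b/(16H(2))$. The
boundary of $Y$ is convex because $\dot r>0$. The intrinsic distance of $Y$ is
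$d_\delta$, because the radial retraction onto $Y$ does not increase lengths.
Thus $(Y,d_\delta,m_\delta|_Y)$ is $\RCD(\kappa,N)$.

Now let $\delta\to0$. The monotonicity of $H$ and of $r^2H$ gives
$\tau H(r)\leq H(s)\leq H(r)$. By \eqref{U}, it follows that
$\tau^2g\leq g_\delta\leq g$ away from the origin. Outside the ball
$E=\{r\leq\sqrt\delta\}$ we have $\tau^{-1}\leq1+\delta$, and $E$ has
$d$-diameter at most $2\rho(\sqrt\delta)$. Cutting a minimizing
$g_\delta$-geodesic at its first and last points in $E$, if there are any, we
obtain
\begin{align}\label{dist}
 d_\delta\leq d\leq(1+\delta)\,d_\delta+2\rho(\sqrt\delta).
\end{align}

The Lebesgue density $w(s)\sqrt U$ of $m_\delta$ converges to that of $m$ at
every $x\neq0$. It is at most $s^bq(s)$, which is bounded on bounded sets
uniformly in $\delta$, because $\ep<b$. So the densities converge in $L^1_{loc}$.

Together with \eqref{dist}, this shows that the identity map realizes the pointed
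measured Gromov--Hausdorff convergence
$(\R^3,d_\delta,m_\delta,0)\to(X,d,m,0)$, and likewise for $Y$. Proposition
\ref{stable} gives both $\RCD$ assertions.

\medskip
\textit{Step 3. The function $u$ is harmonic.}

We return to \eqref{space}, with all functions evaluated at $r$. Since
$w\sqrt H=r^bq/\sqrt2$ and $w/\sqrt H=\sqrt2\,r^b/p$, the weighted Laplacian on
$X\setminus\{0\}$ is
\[
 L=\frac{2}{r^{2+b}q}\,\partial_r\Big(\frac{r^{2+b}}{p}\,\partial_r\Big)
   +\frac1{r^2}\Delta_{S^2}.
\]
The functions $p$ and $q$ were chosen so that
\[
 rf'=pf,\qquad (r^{1+b}f)'=r^bqf.
\]
Thus the radial part of $L$ sends $f$ to $2f/r^2$. Since
$\Delta_{S^2}\theta_1=-2\theta_1$, we get $Lu=0$.

The function $u$ extends smoothly to $\R^3$ with $u(0)=0$. As $d$ dominates the
Euclidean distance, $u$ is locally Lipschitz on $X$, and so lies in
$W^{1,2}_{loc}(X)$. If $\varphi$ is Lipschitz with compact support in $X$,
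integration by parts on $\{r>\eta\}$ gives
\[
 \int_X\langle\na u,\na\varphi\rangle\,dm
 =-\lim_{\eta\to0}\sqrt2\,\eta^{1+b}f(\eta)
   \int_{S^2}\varphi(\eta\theta)\,\theta_1\,d\theta=0.
\]
So $u$ is harmonic on all of $X$.

\medskip
\textit{Step 4. Vanishing at the tip.}

Since $f$ is increasing and $|x|\leq d(0,x)$,
\[
 \sup_{B_R(0)}|u|\leq R^2\exp(-R^{-\ep}).
\]
This is $O(R^j)$ for every $j$, and \eqref{vio} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $N\leq4$. For $K\leq0$, take $(X,d,m)$ and $\Omega=X$. For $K>0$,
take $(Y,\sqrt{\kappa/K}\,d,m|_Y)$ and $\Omega=\{|x|<1\}$. Rescaling affects
neither harmonicity nor \eqref{vio}. In both cases $u\not\equiv0$ on $\Omega$,
since $u(x)\neq0$ whenever $x_1\neq0$.
\end{proof}

The function $u$ also serves as a barrier for all other harmonic functions. Here
we use one more standard fact: a harmonic function on an $\RCD(K,N)$ space is
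continuous, and on a relatively compact ball in its domain with nonempty boundary
it lies between its extreme boundary values. This holds under local doubling and
Poincar\'e assumptions alone; see \cite[Chapter 8]{BB}.

\begin{Cor}\label{all}
If $v$ is harmonic near $0\in X$, then $|v(x)-v(0)|\leq Cf(|x|)$ near $0$. In
particular, $v-v(0)$ vanishes to infinite order at $0$.
\end{Cor}

\begin{proof}
We use the classical comparison of a solution with its reflection. Suppose $v$ is
harmonic on a neighborhood of $\{r\leq R\}$. It is smooth away from $0$, where it
solves $Lv=0$. For a unit vector $e$, let $\sigma_e$ be the reflection in
$e^\perp$ and let $u_e=f(r)\,e\cdot\theta$. By symmetry, $L$ annihilates $u_e$
and $v\circ\sigma_e$.

Since $v$ is Lipschitz on $\{r=R\}$, there is $C$ independent of $e$ such that
\[
 |v-v\circ\sigma_e|\leq Cu_e
\]
on the boundary of the half ball $\{r<R,\ e\cdot x>0\}$; on the flat part both
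sides vanish. The open half ball omits the origin, so the classical maximum
principle gives the same inequality inside it.

Any two points of a sphere centered at $0$ are exchanged by some $\sigma_e$.
Hence the oscillation of $v$ on $\{|x|=r\}$ is at most $Cf(r)$ for $r\leq R$.
Finally, as in \cite{DZ1}, $v(0)$ lies between the minimum and the maximum of $v$
on this sphere.
\end{proof}

\begin{Rem}
Warping functions built from powers of $1+r^2$ are a familiar device in
constructions of positive Ricci curvature, for instance in the work of Wei
\cite{We}. Pan and Wei \cite{PW} obtain singular spaces as rescaled limits of
such metrics. Our use of $r^2+\delta^2$ is in the same spirit.
\end{Rem}

\end{document}
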